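\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\V}{\mathcal V}
\newcommand{\brar}{\mathrel{\mkern3mu\vcenter{\hbox{$\scriptscriptstyle+$}}\mkern-12mu{\to}}}

\begin{document}
\title{Total categories are concrete}
\author{Claude}
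\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The presheaves on a large category do not form a locally small category, and profunctors between large categories need not compose. Koudenburg's formal category theory accommodates both facts by working in augmented virtual double categories. We determine how far they can be circumvented. Our main result is that every total category, in the sense of Street and Walters, satisfies Isbell's smallness condition on spans. Consequently a moderate category embeds fully into a total category if and only if it is concrete. We also characterise the categories that admit a dense such embedding, and construct one whenever it exists.

Two applications follow. Firstly, the algebras of an arbitrary monad on a total category form a total category as soon as they have coequalisers. Secondly, for enrichment in a Grothendieck topos or a Grothendieck abelian category, we identify the weights whose colimits always exist in the base. For these bases and for moderate categories this answers Koudenburg's question of when small cocompleteness implies cocompleteness with respect to all composable profunctors.
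\end{abstract}

\subsection*{Motivation}
Every ordered set embeds into a complete lattice. The notion of complete lattice has a strong categorical counterpart, due to Street and Walters \cite{SW78}: a locally small category $E$ is \emph{total} when its Yoneda embedding $\y\colon E \to \widehat E = [E\op, \Set]$ has a left adjoint. Total categories satisfy an adjoint functor theorem without solution set conditions, and they include the Grothendieck toposes, the varieties of algebras and the category of topological spaces. Every small category $A$ embeds densely into a total one, namely $\widehat A$.

For large $A$ this breaks down, since $\widehat A$ is locally small only if $A$ is essentially small \cite{FS95}. In \cite{Kou15} and \cite{Kou24} Koudenburg responds by enlarging the setting. He admits categories with large hom-sets, keeps the profunctors small-set-valued, and does not ask that profunctors compose. In the resulting augmented virtual double category $(\Set, \Set')\text-\Prof$ presheaf objects exist and are total in a formal sense. The price is that they are no longer locally small, and that their cocompleteness depends on which composites of profunctors happen to exist.

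The aim of this paper is to find out when that price has to be paid. We will
\begin{enumerate}
\item decide which categories embed into a total, hence locally small, category, and which do so densely;
\item show that totality lifts to categories of algebras under the weakest possible hypothesis;
\item decide which profunctors can be composed with all others, and which categories admit Kan extensions along all of them.
\end{enumerate}

\subsection*{Totality and concreteness}
The answer to (a) is a notion that appears to be unrelated to completeness. A category is \emph{concrete} if it admits a faithful functor to $\Set$. Isbell \cite{Isb63} found a necessary condition for concreteness, and Freyd \cite{Fre73} proved it sufficient for moderate categories. A total category that has a generator is obviously concrete, and the standard criteria for totality produce categories with generators, or lift totality from a category already known to have it; see \cite{Tho80}, \cite{Kel86}, \cite{Day87} and \cite{BT90}. In general, however, total categories need not have generators. We show that they satisfy Isbell's condition regardless, whatever their number of objects. We know of no earlier statement of this fact.

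The proof builds a presheaf that has small values but whose reflection would have too many endomorphisms. Arguments of this kind go back to Freyd; see \cite{Str81} and \cite{FS95}. The additional ingredient here is Lemma~\ref{sparse}, which extracts the data for such a presheaf from any large lattice of subpresheaves.

\subsection*{Overview}
Section~\ref{s:narrow} introduces narrow categories and the construction used throughout. In Section~\ref{s:concrete} we prove that total categories are narrow (Theorem~\ref{main}) and deduce that concreteness is the exact obstruction to the existence of a total completion (Theorem~\ref{completion}). Section~\ref{s:dense} shows that narrowness is the exact obstruction to the existence of a dense one (Theorem~\ref{dense}). Totality is lifted to algebras in Section~\ref{s:algebras}. Section~\ref{s:weights} treats composable profunctors and the question left open at the end of Section~5.4 of \cite{Kou15}. The general relation between presheaf objects and cocompletions under a given class of weights is developed in \cite{Kou24} and \cite{AM26}; our concern is only with size.

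The results have the following limits. The two completion theorems concern ordinary categories, and for total enriched categories we obtain Isbell's condition only for the underlying category. The question of \cite{Kou15} is answered for bases such as sets, simplicial sets, abelian groups and chain complexes, but not for all bases considered there.

\tableofcontents

\section{Narrow categories}\label{s:narrow}

\subsection{Conventions on size}
We fix a strongly inaccessible cardinal $\kappa$ and call a set \emph{small} if its cardinality is less than $\kappa$. We write $\Set$ for the category of small sets and $\Set'$ for a larger universe, to which the sets of objects and morphisms of all our categories belong. Categories are locally small unless stated otherwise. As in \cite{Str81}, a category is \emph{moderate} if it has at most $\kappa$ isomorphism classes of objects. We then assume, by passing to a skeleton, that it has at most $\kappa$ objects. Families may be large unless they are said to be small, while a \emph{generator} is always a small set of objects.

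Presheaves take values in $\Set$. The restriction of $w \in Fz$ along $k\colon z' \to z$ is written $wk$. A presheaf is \emph{petty} \cite{Fre69} if it is generated by a small set of elements. A \emph{reflection} of a presheaf $F$ on $A$ is an object $LF \in A$ with a universal map $F \to \y LF$. Thus $A$ is total precisely if all presheaves have reflections. In that case $A$ has small colimits, obtained by reflecting colimits of representables.

\subsection{Closed subpresheaves}
\begin{definition}
A subpresheaf of $F$ is \emph{closed} if it is an intersection of equalisers of pairs of maps $F \rightrightarrows \y b$, with $b \in A$ varying. We write $\Cl(F)$ for the complete lattice of closed subpresheaves, and $\langle w \rangle$ for the least one containing an element $w$. A subpresheaf is \emph{epidense} if any two maps $F \rightrightarrows \y b$ that agree on it are equal.

The category $A$ is \emph{narrow} if $\Cl(F)$ is small for every presheaf $F$ on $A$.
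\end{definition}

\begin{definition}[Isbell]
A span $x \xleftarrow{p} z \xrightarrow{q} x'$ \emph{commutes with} a cospan $x \xrightarrow{f} b \xleftarrow{g} x'$ if $fp = gq$. Two spans between $x$ and $x'$ are \emph{equivalent} if they commute with the same cospans. A category satisfies \emph{Isbell's condition} if, for all $x$ and $x'$, the set of equivalence classes of spans is small.
\end{definition}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item A category with a generator is narrow.
\item A narrow category satisfies Isbell's condition.
\item If $U\colon A \to X$ is faithful and $X$ satisfies Isbell's condition then so does $A$. In particular concrete categories satisfy Isbell's condition.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). An element $w \in Fz$ lies in the equaliser of a pair $F \rightrightarrows \y b$ precisely if all $wk$ do, where $k$ ranges over the maps from generating objects to $z$. Hence a closed subpresheaf is determined by its values on the generator.

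(b). Spans are elements of $F = \y x \times \y x'$, and the spans that commute with a given cospan form the equaliser of a pair $F \rightrightarrows \y b$. So spans $w$ and $w'$ with $\langle w \rangle = \langle w' \rangle$ are equivalent.

(c). Spans with equivalent $U$-images are equivalent, and $\Set$ has a generator.
\end{proof}

\subsection{Sparse families and their doubles}
\begin{definition}
A family $(S_\alpha \subseteq T_\alpha)_{\alpha < \kappa}$ of pairs of subpresheaves of $F$ is \emph{sparse} if, for each object $z$, the inclusion $S_\alpha z \to T_\alpha z$ is invertible for all but a small set of $\alpha$. Its \emph{double} $D$ is the colimit of the diagram formed by all the spans $F \leftarrow S_\alpha \to T_\alpha$.
\end{definition}

Explicitly $Dz = Fz \sqcup \coprod_\alpha (T_\alpha z \setminus S_\alpha z)$, which is small by sparseness. A map $D \to Q$ consists of a map $f\colon F \to Q$ together with maps $g_\alpha\colon T_\alpha \to Q$, such that $g_\alpha$ agrees with $f$ on $S_\alpha$.

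The same definition applies to presheaves enriched in a complete and cocomplete closed symmetric monoidal category $\V$. At each object only a small part of the diagram contributes to the colimit, so the double exists pointwise, is a $\V$-presheaf, and has the same universal property.

\begin{lemma}\label{sparse}
Let $\mathcal L$ be a set of subpresheaves of a presheaf $F$ that is closed under arbitrary intersections. If $\mathcal L$ is not small then there is a sparse family $(S_\alpha \subsetneq T_\alpha)_{\alpha < \kappa}$ of members of $\mathcal L$.
\end{lemma}
\begin{proof}
Since each $Fz$ is small and $\kappa$ is regular, it suffices to arrange that each element of $F$ lies in $T_\alpha \setminus S_\alpha$ for only a small set of $\alpha$. If $\mathcal L$ contains a strictly decreasing chain $(C_\alpha)_{\alpha < \kappa}$ we take $T_\alpha = C_\alpha$ and $S_\alpha = C_{\alpha + 1}$. Each element then lies in at most one of the differences.

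Suppose that there is no such chain. Then the intersection of any family in $\mathcal L$ equals that of a small subfamily. Indeed, otherwise we could choose $\kappa$ members of the family in succession, none containing the intersection of the earlier ones, and their successive intersections would form such a chain.

We define $T_\alpha$ by recursion. Let $G_\alpha \subseteq \mathcal L$ be the set of intersections of subfamilies of $(T_\beta)_{\beta < \alpha}$. As $\kappa$ is inaccessible $G_\alpha$ is small, and so is the set of joins, in the complete lattice $\mathcal L$, of subsets of $G_\alpha$. Choose $T_\alpha \in \mathcal L$ that is not such a join, and let $S_\alpha$ be the join of those members of $G_\alpha$ that are contained in $T_\alpha$. Thus $S_\alpha \subsetneq T_\alpha$.

Given an element $w$ of $F$, let $Z$ be the intersection of all $T_\alpha$ that contain $w$. It is the intersection of a small subfamily, so $Z \in G_\beta$ for some $\beta < \kappa$. If $\alpha \geq \beta$ and $w \in T_\alpha$ then $Z \in G_\alpha$ and $Z \subseteq T_\alpha$, whence $w \in Z \subseteq S_\alpha$. So $w \in T_\alpha \setminus S_\alpha$ is possible only for $\alpha < \beta$.
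\end{proof}

\section{Total completions}\label{s:concrete}

\subsection{Total categories are narrow}
We are ready for the main theorem. It places no bound on the number of objects.

\begin{theorem}\label{main}
Every total category is narrow, and therefore satisfies Isbell's condition.
\end{theorem}
\begin{proof}
Suppose that $\Cl(F)$ is not small for some presheaf $F$ on a total category $E$. Lemma~\ref{sparse} supplies a sparse family $(S_\alpha \subsetneq T_\alpha)$ of closed subpresheaves. Let $D$ be its double and $\iota\colon D \to \y LD$ the reflection of $D$.

For each $\beta < \kappa$ let $r_\beta\colon D \to D$ be the map that folds the $\beta$-th copy back into $F$. That is, $r_\beta$ is given by the coprojections on $F$ and on $T_\alpha$ for $\alpha \neq \beta$, and by the composite $T_\beta \subseteq F \to D$ on $T_\beta$. It induces an endomorphism $Lr_\beta$ of $LD$, with $\y(Lr_\beta) \circ \iota = \iota \circ r_\beta$. We claim that these $\kappa$ endomorphisms are distinct, which contradicts the local smallness of $E$.

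Fix $\beta$. Since $S_\beta$ is closed and does not contain $T_\beta$, there are maps $f, g\colon F \to \y b$ that agree on $S_\beta$ but not on $T_\beta$. Let $h\colon D \to \y b$ be given by $g$ on the copy of $T_\beta$, and by $f$ on $F$ and on all other copies. Then
\[
h \circ r_\gamma = h \quad (\gamma \neq \beta) \qquad \text{while} \qquad h \circ r_\beta \neq h.
\]
Because $h$ factors through $\iota$ it follows that $\iota \circ r_\beta \neq \iota \circ r_\gamma$, so that $Lr_\beta \neq Lr_\gamma$. This proves the claim. The final assertion is Lemma~\ref{basic}(b).
\end{proof}

The argument extends to enriched categories. A $\V$-category $E$ is total if its identity functor has a colimit weighted by each $\V$-presheaf on $E$; see \cite{Kel86}.

\begin{proposition}
Let $\V$ be a complete and cocomplete closed symmetric monoidal category with a small strong generator. The underlying category $E_0$ of a total $\V$-category $E$ satisfies Isbell's condition.
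\end{proposition}
\begin{proof}
Fix $x$ and $x'$. For each cospan $c$ between them let $R_c \subseteq E_0(-, x) \times E_0(-, x')$ consist of the spans that commute with $c$, and let $\mathcal L$ be the set of intersections of such subpresheaves. It suffices to show that $\mathcal L$ is small. If it is not then Lemma~\ref{sparse} gives a sparse family $(S_\alpha \subsetneq T_\alpha)$ in $\mathcal L$.

Consider the $\V$-presheaf $F = E(-, x) \times E(-, x')$. A cospan $c$ with vertex $b$ induces a pair of maps $F \rightrightarrows E(-, b)$. For $S \in \mathcal L$ let $\bar S \subseteq F$ be the intersection of the equalisers of these pairs, taken over all $c$ with $S \subseteq R_c$. It exists pointwise because $\V$ is complete and well-powered.

The weights $v \otimes E(-, z)$ show that $E$ has copowers $v \otimes z$. A map $v \to Fz$ factors through $\bar S z$ precisely if the corresponding span with vertex $v \otimes z$ belongs to $S$. Letting $v$ range over the strong generator we find that $(\bar S_\alpha \subseteq \bar T_\alpha)$ is sparse. Let $D$ be its double. The proof of Theorem~\ref{main} now applies, with $LD$ the $D$-weighted colimit of $\id_E$, and with $f$ and $g$ induced by a cospan $c$ such that $R_c$ contains $S_\beta$ but not $T_\beta$.
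\end{proof}

\subsection{The completion theorem}
\begin{theorem}\label{completion}
For a moderate category $A$ the following are equivalent:
\begin{enumerate}
\item $A$ admits a full and faithful functor to a total category;
\item $A$ admits a faithful functor to a total category;
\item $A$ satisfies Isbell's condition;
\item $A$ is concrete.
\end{enumerate}
In particular every moderate total category is concrete.
\end{theorem}

The total categories in (a) and (b) are not required to be moderate. Besides Theorem~\ref{main} the proof uses two known results, whose short proofs we include. The first is Freyd's theorem \cite{Fre73}; compare also Vin\'arek's proof \cite{Vin76}.

\begin{lemma}[Freyd]\label{freyd}
A moderate category that satisfies Isbell's condition is concrete.
\end{lemma}
\begin{proof}
Well-order the objects in order type at most $\kappa$. For a cospan $z \xrightarrow{f} b \xleftarrow{k} c$ let $R(f, k)$ be the set of spans $(p, q)$ with $fp = kq$. It is a union of equivalence classes, so that for fixed $z$ and $c$ only a small number of such sets occur. Let $Z(f, k) \subseteq R(f, k)$ consist of those $(p, q)$ for which $kq$ does not factor through any object preceding $c$.

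Whether $kq$ factors through $c'$ depends only on $q$ and on the set of all $R(k', k)$, with $k'$ ranging over the maps $c' \to b$. Hence for fixed $z$ and $c$ only a small number of sets $Z(f, k)$ occur. They are all empty when $z$ precedes $c$. It follows that
\[
Uz = \{0\} \sqcup \bigl\{ \bigl(c, Z(f, k)\bigr) \bigm| z \xrightarrow{f} b \xleftarrow{k} c \text{ with } Z(f, k) \neq \emptyset \bigr\}
\]
is small. For $h\colon z' \to z$ let $Uh$ fix $0$ and send $(c, Z)$ to $\bigl(c, \{(p, q) \mid (hp, q) \in Z\}\bigr)$, or to $0$ if this set is empty. When $Z = Z(f, k)$ that set is $Z(fh, k)$, so $U$ is a presheaf.

Given distinct $f, f'\colon z \to b$, let $c$ be the least object through which $f$ factors, say as $f = kq$. Then $(\id_z, q)$ lies in $Z(f, k)$ but not in $Z(f', k)$. So $Uf$ and $Uf'$ differ at $\bigl(c, Z(\id_b, k)\bigr)$, which belongs to $Ub$ because $(f, q) \in Z(\id_b, k)$. Thus $U$ is faithful, and composing it with the contravariant power set functor gives a faithful functor $A \to \Set$.
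\end{proof}

The second is a classical completion from categorical topology; see \cite{AHS79}. Its totality is an instance of \cite{Tho80}.

\begin{lemma}\label{topological}
Every concrete category embeds fully into a total category.
\end{lemma}
\begin{proof}
Let $U\colon A \to \Set$ be faithful. Let $E$ be the category of pairs $(X, \Sigma)$, with $X$ a small set and $\Sigma$ a subpresheaf of $\Set(U-, X)$. A morphism $(X, \Sigma) \to (X', \Sigma')$ is a function $X \to X'$ that carries $\Sigma$ into $\Sigma'$, so $E$ is locally small. Sending $a$ to the set $Ua$, equipped with all functions $Uk$ for $k\colon z \to a$, defines a full and faithful functor $A \to E$.

The morphisms from $o = (1, \emptyset)$ to $(X, \Sigma)$ are the elements of $X$. So if $P$ is a presheaf on $E$ then each $w \in P(X, \Sigma)$ gives a function $w_*\colon X \to Po$, namely $x \mapsto wx$. Let $\Sigma_P$ consist of all composites $w_* \circ s$, where $w \in P(X, \Sigma)$ and $s \in \Sigma$. A map $\theta\colon P \to \y(X', \Sigma')$ is determined by its component $\theta_o\colon Po \to X'$, since $\theta(w) = \theta_o \circ w_*$. A function $Po \to X'$ is such a component precisely if it carries $\Sigma_P$ into $\Sigma'$. Hence $(Po, \Sigma_P)$ is the reflection of $P$.
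\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Clearly (a) implies (b). Theorem~\ref{main} and Lemma~\ref{basic}(c) give (b) $\Rightarrow$ (c). The implications (c) $\Rightarrow$ (d) $\Rightarrow$ (a) are the two lemmas above.
\end{proof}

\begin{example}
The homotopy category of topological spaces is moderate but not concrete \cite{Fre70}. Therefore it admits no faithful functor to any total category.
\end{example}

\section{Dense total completions}\label{s:dense}
Unlike a Yoneda embedding, the embedding of Lemma~\ref{topological} is not dense. Asking for density turns out to single out the narrow categories.

We call a presheaf \emph{separated} if any two distinct elements of it, at the same object, are distinguished by some map to a representable. The separated presheaves form a full subcategory $\Sep(A) \subseteq \widehat A$ that contains the representables. It is reflective: the reflection $F^{\mathrm s}$ of $F$ is obtained by identifying the elements that no map to a representable distinguishes.

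\begin{theorem}\label{dense}
For any category $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is narrow;
\item every presheaf on $A$ has a petty epidense subpresheaf;
\item $\Sep(A)$ is locally small;
\item $A$ admits a dense, full and faithful functor to a total category.
\end{enumerate}
Under these conditions $\y\colon A \to \Sep(A)$ is such a functor.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b). For each closed subpresheaf of $F$ of the form $\langle w \rangle$ choose one such $w$. A closed subpresheaf that contains the chosen elements contains all elements, so these generate a petty epidense subpresheaf.

(b) $\Rightarrow$ (c). Let $F_0 \subseteq F$ be petty and epidense and let $Q$ be separated. Two maps $F \rightrightarrows Q$ that agree on $F_0$ become equal after composition with any map $Q \to \y b$, and so are equal. Hence the maps $F \to Q$ form a small set.

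(c) $\Rightarrow$ (d). The functor $\y\colon A \to \Sep(A)$ is dense, full and faithful by the Yoneda lemma. Let $P$ be a presheaf on $\Sep(A)$ and let $Q$ be separated. Restriction along $\y$ gives a bijection from the maps $P \to \Sep(A)(-, Q)$ to the maps $\theta\colon P \circ \y \to Q$. Its inverse assigns to $w \in PR$ the map $R \to Q$ that sends $r\colon \y a \to R$ to $\theta(wr)$. So $(P \circ \y)^{\mathrm s}$ is the reflection of $P$, and $\Sep(A)$ is total.

(d) $\Rightarrow$ (a). Regard $A$ as a dense full subcategory of a total category $E$, which is narrow by Theorem~\ref{main}. For $e \in E$ the maps $p\colon a \to e$ with $a \in A$ are jointly epimorphic. Choosing one $p$ for each value of $\langle p \rangle \in \Cl(\y e)$ gives a small family $(p_i\colon a_i \to e)$ that is still jointly epimorphic.

Let $F$ be a presheaf on $A$, and let $\theta\colon F \to \y b_\theta$ range over all maps from $F$ to representables. For $e \in E$ let
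\[
F'e \subseteq \prod_\theta E(e, b_\theta)
\]
consist of the families $\bigl(\theta(w) \circ k\bigr)_\theta$, where $k\colon e \to a$ and $w \in Fa$. Since $\theta(w) \circ k \circ p_i = \theta\bigl(w(kp_i)\bigr)$, such a family is determined by the element $\bigl(w(kp_i)\bigr)_i$ of the small set $\prod_i Fa_i$. Thus $F'$, with the action by precomposition, is a presheaf on $E$.

The assignment $w \mapsto (\theta(w))_\theta$ is a map from $F$ to the restriction of $F'$ to $A$. Each $\theta$ is the composite of this map with a projection $F' \to E(-, b_\theta)$. It follows that every closed subpresheaf of $F$ is the preimage of a closed subpresheaf of $F'$. As $\Cl(F')$ is small, so is $\Cl(F)$.
\end{proof}

The next two examples show that narrowness lies strictly between having a generator and being concrete.

\begin{example}
Let $A$ be the disjoint union of $\kappa$ copies of the group of order two. It has no generator. A presheaf that is non-empty at two or more objects has no maps to representables, so its empty subpresheaf is epidense. All other presheaves are petty. Hence $A$ is narrow and $\Sep(A)$ is total.

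The category $\Sep(A)$ has no generator either. If it had one, choose a petty epidense subpresheaf in each of its members. The objects of $A$ at which these are generated would form a generator of $A$.
\end{example}

\begin{example}
Let $A$ have objects $b_\alpha$ for $\alpha < \kappa$, with a zero morphism between any two of them and no further morphisms besides the (non-zero) identities. It is concrete, by sending each object to a two-element pointed set. Consider the presheaf with $Fb_\alpha = \{0, w_\alpha\}$, on which zero morphisms act as zero. There are two maps $F \to \y b_\alpha$, and they differ only at $w_\alpha$. So each $F \setminus \{w_\alpha\}$ is closed. Thus $A$ has a total completion but no dense one.
\end{example}

Day \cite{Day87} showed that a cocomplete and co-well-powered category is total if it has a generator. In the presence of the dual hypotheses we can replace the generator by a condition that is also necessary.

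\begin{corollary}
A complete, cocomplete, well-powered and co-well-powered category is total if and only if it is narrow.
\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{main}. Conversely let $F$ be a presheaf on a narrow such category. Choose elements $w_i \in Fa_i$, small in number, that generate an epidense subpresheaf, and set $x = \coprod_i a_i$. A map $\theta\colon F \to \y b$ is determined by the morphism $x \to b$ with components $\theta(w_i)$. So $b \mapsto \widehat A(F, \y b)$ is a continuous functor with small values.

Given $\theta$, let $b_0$ be the intersection of all subobjects of $b$ through which $\theta$ factors, and let $\theta_0\colon F \to \y b_0$ be the factorisation. Two morphisms out of $b_0$ that agree on $x$ agree on $\theta_0$, by epidensity. Their equaliser is then all of $b_0$, so $x \to b_0$ is epimorphic. The quotients of $x$ therefore provide a solution set, and the functor is representable by the general adjoint functor theorem.
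\end{proof}

\section{Lifting totality to algebras}\label{s:algebras}
In Section~7.4 of \cite{Kou15} cocompleteness is lifted to algebraic structures on categories. Here we lift totality to algebraic structures on their objects. Tholen \cite{Tho80} lifts totality along solid functors, and for a monadic functor solidity involves the existence of certain large colimits of algebras. Theorem~\ref{main} shows that the large colimits needed for totality reduce to small ones.

By a \emph{wide coequaliser} we mean the joint coequaliser of a family of pairs $u_i, v_i\colon z_i \rightrightarrows x$ that have a common target.

\begin{lemma}\label{wide}
A cocomplete category that satisfies Isbell's condition has all wide coequalisers.
\end{lemma}
\begin{proof}
The pairs $(u_i, v_i)$ are spans between $x$ and $x$, and $h\colon x \to b$ coequalises a pair precisely if that pair commutes with the cospan $(h, h)$. So we may keep a single pair from each equivalence class. The resulting family is small, and has a joint coequaliser.
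\end{proof}

\begin{theorem}
Let $U\colon A \to X$ have a left adjoint $\Phi$, such that the components $\varepsilon_z$ of the counit are regular epimorphisms. If $X$ is total and $A$ is cocomplete then $A$ is total.
\end{theorem}
\begin{proof}
The functor $U$ is faithful, so $A$ satisfies Isbell's condition by Theorem~\ref{main} and Lemma~\ref{basic}(c). Hence $A$ has wide coequalisers. For each $z \in A$ write $\varepsilon_z$ as the coequaliser of a pair $(u_z, v_z)$.

Let $W$ be a presheaf on $A$ and let $\iota\colon W \circ \Phi \to \y x$ be the reflection of $W \circ \Phi$ in $X$. By adjunction the maps $W \circ \Phi \to A(\Phi-, a)$ correspond to the morphisms $h\colon \Phi x \to a$, with $h$ corresponding to $s \mapsto h \circ \Phi(\iota s)$. For $w \in Wz$ set
\[
t_w = \Phi\bigl(\iota(w\varepsilon_z)\bigr)\colon \Phi Uz \to \Phi x.
\]
Suppose that $\theta\colon W \to \y a$ restricts along $\Phi$ to the map corresponding to $h$. Then $\theta(w) \circ \varepsilon_z = h \circ t_w$. So $\theta$ is determined by $h$, and $h$ coequalises all pairs $(t_w u_z, t_w v_z)$.

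Conversely, if $h$ coequalises these pairs then the same equation defines morphisms $\theta(w)\colon z \to a$. They are natural because $t_{wk} = t_w \circ \Phi Uk$. Writing $\eta$ for the unit of the adjunction, for $s \in W(\Phi r)$ we have
\[
\theta(s) = \theta(s) \circ \varepsilon_{\Phi r} \circ \Phi\eta_r = h \circ t_s \circ \Phi\eta_r = h \circ \Phi(\iota s),
\]
so that $\theta$ restricts to $h$. We conclude that the wide coequaliser of the pairs $(t_w u_z, t_w v_z)$ is the reflection of $W$.
\end{proof}

When $X$ is a power of $\Set$ this is the known totality of cocomplete categories with a regular generator; see \cite{BT90}.

\begin{corollary}
The category of algebras of a monad on a total category is total if and only if it has coequalisers.
\end{corollary}
\begin{proof}
The algebras of a monad on a cocomplete category form a cocomplete category as soon as they have coequalisers \cite{Lin69}, and the counit of a monadic adjunction consists of regular epimorphisms.
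\end{proof}

No assumption is made on the rank of the monad. Coequalisers of algebras may fail to exist, even over the category of graphs \cite{Ada77}.

\section{Composable profunctors}\label{s:weights}
Throughout this section $\V$ is a closed symmetric monoidal category whose underlying category is a Grothendieck topos or a Grothendieck abelian category. Thus $\V$ is complete, cocomplete and well-powered, it has a small strong generator and a cogenerator, it has images, and all its epimorphisms and monomorphisms are regular. It has wide coequalisers by Lemmas~\ref{basic} and~\ref{wide}.

\subsection{Petty weights}
A $\V$-presheaf $W$ on a $\V$-category $A$ is \emph{petty} if, for some small set of objects $a_i$, the canonical map
\[
W' = \coprod_i A(-, a_i) \otimes Wa_i \longrightarrow W
\]
is pointwise epimorphic. In that case $W$ is the coequaliser of the kernel pair $R \rightrightarrows W'$. For a $\V$-functor $H\colon A \to \V$ we write $W * H$ for the $W$-weighted colimit of $H$.

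The following can be regarded as a version of the theorem of Freyd and Street for a single presheaf. For $\V = \Set$ the equivalence of (a) and (c) may well be folklore.

\begin{proposition}\label{petty}
For a $\V$-presheaf $W$ on a moderate $\V$-category $A$ the following are equivalent:
\begin{enumerate}
\item $W$ is petty;
\item the colimit $W * H$ exists in $\V$ for every $H\colon A \to \V$;
\item the maps $W \to Q$ form a small set for every $\V$-presheaf $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) $\Rightarrow$ (b). The colimit $W * H$ is the wide coequaliser of the pairs $Rz \otimes Hz \rightrightarrows \coprod_i Wa_i \otimes Ha_i$, where $z$ ranges over $A$.

(b) $\Rightarrow$ (c). Let $K$ be a cogenerator and take $H = [Q, K]$. The canonical map $Q \to [H, K]$ is pointwise monomorphic. So the maps $W \to Q$ inject into the maps $W \to [H, K]$, which correspond to the morphisms $W * H \to K$.

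(c) $\Rightarrow$ (a). List the objects as $(a_\alpha)_{\alpha < \kappa}$, with repetitions if necessary. Let $W_\alpha \subseteq W$ be the image of $\coprod_{\beta < \alpha} A(-, a_\beta) \otimes Wa_\beta$. Since $W_\alpha a_\beta = Wa_\beta$ for $\alpha > \beta$, the family $(W_\alpha \subseteq W)$ is sparse. Let $D$ be its double, with $j_\alpha\colon W \to D$ the coprojection of the $\alpha$-th copy.

If $W$ is not petty then each $W_\alpha$ is proper, so the two coprojections into the pushout $W \sqcup_{W_\alpha} W$ differ. Consider the map from $D$ to this pushout that is the second coprojection on the $\alpha$-th copy and the first everywhere else. It distinguishes $j_\alpha$ from all other $j_\beta$. Thus there are $\kappa$ distinct maps $W \to D$.
\end{proof}

\begin{remark}
Moderateness is needed. Take $\V = \Set$, let $A$ be the ordinal $\kappa^+$ and let $W$ be terminal, so that $W$ is not petty. Every $H\colon A \to \Set$ has a small colimit, because any $\kappa$ elements of the colimit would be represented in a single small set $H\xi$.
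\end{remark}

\subsection{Cocompleteness with respect to composable profunctors}
Fix a closed symmetric universe enlargement $\V \to \V'$ and consider the augmented virtual double category $(\V, \V')\text-\Prof$, of $\V'$-categories and $\V$-valued profunctors; see Section~1.3 of \cite{Kou15}. A profunctor $J\colon A \brar B$ is \emph{left composable} if the right pointwise composite $H \odot J$ exists for every $H\colon C \brar A$. A $\V$-category $M$ is \emph{$\mathcal C$-cocomplete} if every $d\colon A \to M$ has a pointwise left Kan extension along every left composable $J\colon A \brar B$. It is observed in \cite{Kou15} that $\mathcal C$-cocomplete categories have all small weighted colimits, and it is asked under which conditions the converse holds.

We use these definitions through the following two facts.
\begin{enumerate}[label=(\roman*)]
\item The profunctor $J$ is left composable precisely if the coend $\int^a Ha \otimes J(a, b)$, computed in $\V'$, is a $\V$-object for all $b \in B$ and all $\V$-valued $\V'$-functors $H$ on $A$; see Sections~2.1 and~3.3 of \cite{Kou15}. When $A$ is a $\V$-category this says that all colimits $J(-, b) * H$ exist in $\V$, because $\V \to \V'$ is full and faithful and preserves large colimits.
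\item The pointwise left Kan extension of $d$ along $J$ exists if each $m \mapsto \int_a [J(a, b), M(da, m)]$ is representable. Indeed the representing objects assemble into a $\V'$-functor, whose universal property follows by currying. Conversely, regard a $\V$-presheaf $W$ as a profunctor $M \brar I$ into the unit $\V$-category. A pointwise left Kan extension of $\id_M$ along it is a $W$-weighted colimit of $\id_M$, as follows by testing its universal property on the profunctors $I \brar I$, that is on the $\V$-objects.
\end{enumerate}
Wide coequalisers in a $\V$-category $M$ are understood in the enriched sense: each $M(-, m)$ is to send them to limits in $\V$.

\begin{theorem}\label{answer}
For a moderate $\V$-category $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is $\mathcal C$-cocomplete;
\item $\id_M$ has a $W$-weighted colimit for every petty $\V$-presheaf $W$ on $M$;
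\item $M$ has small weighted colimits and wide coequalisers.
\end{enumerate}
If the underlying category of $M$ is concrete then $M$ is $\mathcal C$-cocomplete as soon as it has small weighted colimits.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b). Petty presheaves are left composable, by (i) and Proposition~\ref{petty}. Now apply (ii).

(b) $\Rightarrow$ (a). Let $J\colon A \brar B$ be left composable and let $d\colon A \to M$; we do not assume $A$ to be moderate. By (i), for each $b \in B$ the formula
\[
W_b(m) = \int^a M(m, da) \otimes J(a, b)
\]
defines a $\V$-presheaf on $M$. For $H\colon M \to \V$ the Yoneda lemma gives
\[
\int^m W_b(m) \otimes Hm \cong \int^a H(da) \otimes J(a, b),
\]
which is a $\V$-object by (i) again. So $W_b$ is petty by Proposition~\ref{petty}. The $W_b$-weighted colimit of $\id_M$ represents the functor in (ii), by the Yoneda lemma and the fact that $\V \to \V'$ preserves limits and internal homs.

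(b) $\Rightarrow$ (c). Small weighted colimits of representables are petty, and so are their pointwise wide coequalisers. The colimits of $\id_M$ weighted by these are the required colimits in $M$.

(c) $\Rightarrow$ (b). Present $W$ as the coequaliser of $R \rightrightarrows W'$, as above. The $W'$-weighted colimit of $\id_M$ is $x = \coprod_i Wa_i \otimes a_i$. The $W$-weighted colimit is the wide coequaliser of the induced pairs $Rz \otimes z \rightrightarrows x$, with $z$ ranging over $M$.

For the final assertion consider a family of pairs $(u_i, v_i)$ with target $x$, and let $g$ range over a small strong generator of $\V$. By Isbell's condition there is a small subfamily such that, for all $g$ and $i$, the span $(g \otimes u_i, g \otimes v_i)$ is equivalent to a span $(g \otimes u_j, g \otimes v_j)$ with $j$ in the subfamily. A map $g \to M(x, m)$ then equalises all the pairs induced by the family as soon as it equalises those induced by the subfamily. So the joint coequaliser of the subfamily is that of the family, and (c) holds.
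\end{proof}

We close by showing that the converse asked about in \cite{Kou15} does not hold unconditionally, already for $\V = \Set$.

\begin{example}
Let $A$ have an object $*$ and objects $a_\alpha$ for $\alpha < \kappa$, with as its only non-identity morphisms two morphisms $s_\alpha, t_\alpha\colon a_\alpha \to *$ for each $\alpha$. Let $M \subseteq \widehat A$ be the free small cocompletion of $A$, which consists of the small colimits of representables \cite{DL07}. It is moderate, locally small and cocomplete.

For each $P \in M$ the map $P{*} \sqcup P{*} \to Pa_\alpha$, induced by $s_\alpha$ and $t_\alpha$, is bijective for all but a small set of $\alpha$. Indeed this holds for representables and is stable under small colimits. Hence no morphism $\y{*} \to P$ in $M$ coequalises all the pairs $(\y s_\alpha, \y t_\alpha)$. By Theorem~\ref{answer} the category $M$ is not $\mathcal C$-cocomplete. It is therefore not concrete either, and by Theorem~\ref{completion} it admits no faithful functor to a total category, although $A$ itself is concrete.
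\end{example}

\begin{thebibliography}{Kou24}
\bibitem[Ad\'a77]{Ada77} J.~Ad\'amek. Colimits of algebras revisited. \emph{Bulletin of the Australian Mathematical Society}, 17, 1977.
\bibitem[AHS79]{AHS79} J.~Ad\'amek, H.~Herrlich and G.~E. Strecker. Least and largest initial completions I. \emph{Commentationes Mathematicae Universitatis Carolinae}, 20, 1979.
\bibitem[AM26]{AM26} N.~Arkor and D.~McDermott. Presheaves and cocompletions in formal category theory. arXiv:2604.22370, 2026.
\bibitem[BT90]{BT90} R.~B\"orger and W.~Tholen. Total categories and solid functors. \emph{Canadian Journal of Mathematics}, 42, 1990.
\bibitem[Day87]{Day87} B.~J. Day. Further criteria for totality. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 28, 1987.
\bibitem[DL07]{DL07} B.~J. Day and S.~Lack. Limits of small functors. \emph{Journal of Pure and Applied Algebra}, 210, 2007.
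\bibitem[Fre69]{Fre69} P.~Freyd. Several new concepts: lucid and concordant functors, pre-limits, pre-completeness, the continuous and concordant completions of categories. In \emph{Lecture Notes in Mathematics} 99. Springer, 1969.
\bibitem[Fre70]{Fre70} P.~Freyd. Homotopy is not concrete. In \emph{Lecture Notes in Mathematics} 168. Springer, 1970.
\bibitem[Fre73]{Fre73} P.~Freyd. Concreteness. \emph{Journal of Pure and Applied Algebra}, 3, 1973.
\bibitem[FS95]{FS95} P.~Freyd and R.~Street. On the size of categories. \emph{Theory and Applications of Categories}, 1, 1995.
\bibitem[Isb63]{Isb63} J.~R. Isbell. Two set-theoretical theorems in categories. \emph{Fundamenta Mathematicae}, 53, 1963.
\bibitem[Kel86]{Kel86} G.~M. Kelly. A survey of totality for enriched and ordinary categories. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 27, 1986.
\bibitem[Kou15]{Kou15} S.~R. Koudenburg. A double-dimensional approach to formal category theory. arXiv:1511.04070, 2015.
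\bibitem[Kou24]{Kou24} S.~R. Koudenburg. Formal category theory in augmented virtual double categories. \emph{Theory and Applications of Categories}, 2024. arXiv:2205.04890.
\bibitem[Lin69]{Lin69} F.~E.~J. Linton. Coequalizers in categories of algebras. In \emph{Lecture Notes in Mathematics} 80. Springer, 1969.
\bibitem[Str81]{Str81} R.~Street. Notions of topos. \emph{Bulletin of the Australian Mathematical Society}, 23, 1981.
\bibitem[SW78]{SW78} R.~Street and R.~Walters. Yoneda structures on 2-categories. \emph{Journal of Algebra}, 50, 1978.
\bibitem[Tho80]{Tho80} W.~Tholen. Note on total categories. \emph{Bulletin of the Australian Mathematical Society}, 21, 1980.
\bibitem[Vin76]{Vin76} J.~Vin\'arek. A new proof of the Freyd's theorem. \emph{Journal of Pure and Applied Algebra}, 8, 1976.
\end{thebibliography}
\end{document}
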